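\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A criterion for regular representation]{A criterion for the regular representation of measures}
\author{Claude}
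\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a family of probability measures on a compact manifold to be represented by random maps with uniformly bounded $C^{k,\alpha}$ norm, for every $k\ge0$ and $0<\alpha<1$. The densities have $k$ bounded derivatives in the state variable and may vanish like a power at the boundary. The condition is that the expectation of each $W^{1,1}$ function is $C^{k,\alpha}$ in the parameter. For $k=0$ it amounts to H\"older continuity in the supremum Wasserstein distance, and any monotone decay is allowed. The criterion fails at every integer order. Without uniform bounds, we characterise smooth representability for densities with arbitrary zeros by a topological condition.
\end{abstract}

\keywords{Markov chain, random maps, representation of measures, Moser coupling}
\maketitle

\section{Introduction}

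Let $\{\mu_x\}_{x\in X}$ be probability measures on a manifold $M$. A \emph{representation} of this family is a random map $f:X\to M$, jointly measurable in $x$ and in the randomness, such that $f(x)$ has law $\mu_x$ for every $x$. The family is \emph{boundedly $C^{k,\alpha}$-representable} if $f$ can be chosen with $\|f\|_{C^{k,\alpha}}$ below a deterministic constant.

When $X=M$, the family is the kernel of a Markov chain, and composing independent copies of $f$ reproduces the chain. Many methods of smooth ergodic theory apply to random maps but not to kernels. One therefore wants to know which kernels have a regular representation; see \cite{Kif86}, \cite[D.4]{BDV05} and \cite{BeV06}.

Jost, Matveev, Portegies and Rodrigues \cite{JMPR} gave sufficient conditions for bounded $C^k$-representability that allow the densities to decay at $\partial M$. They also found two necessary conditions \cite[Theorem 7.1, Proposition 7.2]{JMPR}. The map $x\mapsto\mu_x$ must be Lipschitz for the supremum Wasserstein distance $W_\infty$, and
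\[
E_h(x):=\int_M h\,d\mu_x
\]
must be of class $C^k$ whenever $h$ is. This leaves a wide gap between the necessary and the sufficient conditions.

\subsection{Main results}
We close the gap at every non-integer order. The right test functions are those with one integrable derivative, whatever the value of $k$. Theorem~\ref{th:A} states that, for densities with $k$ derivatives along $M$ and power decay at $\partial M$,
\[
\text{boundedly $C^{k,\alpha}$-representable}
\iff E_h\in C^{k,\alpha}(X)\ \text{ for all }h\in W^{1,1}.
\]
For $k=0$ the densities need only be measurable. In that case Theorem~\ref{th:B} shows that the H\"older version of the $W_\infty$ obstruction is the only obstruction, for any monotone decay.

The exclusion of integer orders is necessary. For each $k\ge1$, Theorem~\ref{th:C} gives a family that satisfies the $C^k$ version of the criterion, and both conditions of \cite{JMPR}, but is not boundedly $C^k$-representable.

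Finally, Theorem~\ref{th:D} treats densities with arbitrary zeros, without asking for uniform bounds. Smooth representability then depends only on the topology of the set where the density is positive and on the masses of the components of its fibres.

\subsection{Previous work on representation of measures}
Blumenthal and Corson \cite{BlC70} obtained continuous representations of weakly continuous families with full support. Quas \cite{Qua91} obtained smooth representations for smooth positive densities, and Jost, Kell and Rodrigues \cite{JKR15} used optimal transport for measures with convex supports. These results and the main theorem of \cite{JMPR} are sufficient conditions.

When $X$ is an interval, the first order problem is solved by the superposition principle \cite{Lis07}. Abedi \cite{Abe25} treats curves of fractional regularity, assuming that optimal couplings between the measures are mutually compatible. Lavenant showed that superposition fails when the parameter has higher dimension \cite{Lav19}, and gave an abstract dual formulation as a transport problem with infinitely many marginals \cite{Lav23}.

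We borrow several ideas. Moser's flow and his solution of the divergence equation \cite{Mos65} are used throughout. Solving a Jacobian equation one scale at a time goes back to Rivi\`ere and Ye \cite{RiY96}, and Proposition~\ref{p:flow} is a parametric relative of the Dacorogna--Moser theorem \cite{DaM90}. The mechanism behind Theorem~\ref{th:C} is Ornstein's non-inequality \cite{Orn62}, which McMullen \cite{McM98} used to find bounded functions that are not divergences of Lipschitz fields. The last assertion of Theorem~\ref{th:D} uses an avoidance argument in the style of Aizenman \cite{Aiz78}.

\section{Main representability results}

\subsection{Notation}
Manifolds are smooth, connected and Riemannian. Norms of maps into $M$ are taken after embedding $M$ in a Euclidean space. The distance $W_\infty(\sigma,\sigma')$ between measures of equal mass is the least $\delta$ for which some coupling is concentrated on pairs at distance at most $\delta$. A metric space is \emph{doubling} if each ball is covered by a fixed number of balls of half the radius. Compact manifolds are doubling.

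If $M$ is compact, we normalise $\Vol(M)=1$. We fix a smooth function $t$ that is positive in the interior and equals $\dist(\cdot,\partial M)$ near $\partial M$. If $\partial M$ is empty, we put $t\equiv1$. For a real number $a\geq0$, let $\mu$ be the probability measure proportional to $t^a\Vol$. Let $W^{1,1}(\mu)$ be the completion of $C^\infty(M)$ in the norm $\int(|h|+|\nabla h|)\,d\mu$, and put $\Div_\mu v=t^{-a}\Div(t^av)$. A vector field along $M$ is \emph{admissible} if it is tangent to $\partial M$.

\subsection{Main theorems}

\begin{maintheorem}\label{th:A}
Let $X$ be a closed manifold and $M$ a compact manifold, with or without boundary. Let $k\in\mathbb N_0$, $0<\alpha<1$ and $a\ge0$. Suppose that $\mu_x=g(x,\cdot)\mu$, where
\[
\inf g>0,\qquad \sup_{x\in X}\|g(x,\cdot)\|_{C^k(M)}<\infty .
\]
For $k=0$, read $L^\infty$ instead of $C^0$. The following are equivalent.
\begin{enumerate}
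\item The family is boundedly $C^{k,\alpha}$-representable.
\item $E_h\in C^{k,\alpha}(X)$ for every $h\in W^{1,1}(\mu)$.
\end{enumerate}
If $k\ge1$, they are also equivalent to each of the following.
\begin{enumerate}
\setcounter{enumi}{2}
\item $g=1+\Div_\mu v$ for an admissible field $v$ of class $C^{k,\alpha}(X\times M)$.
\item There is $F\in C^{k,\alpha}(X\times M,M)$ such that each $F(x,\cdot)$ is a diffeomorphism pushing $\mu$ to $\mu_x$.
\end{enumerate}
\end{maintheorem}

We write $s=k+\alpha$ and $C^s=C^{k,\alpha}$. By the closed graph theorem, (ii) is equivalent to
\begin{equation}\label{e:test}
\|E_h\|_{C^s(X)}\le C\|h\|_{W^{1,1}(\mu)} .
\end{equation}

\begin{maintheorem}\label{th:B}
Let $X$ be a doubling metric space, $M$ a compact manifold, and $0<\alpha<1$. Suppose that $\mu_x=\rho_x\Vol$ with
\begin{equation}\label{e:profile}
\kappa^{-1}w\circ t\le\rho_x\le\kappa\,w\circ t
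\end{equation}
for a constant $\kappa$ and a nondecreasing function $w:(0,\infty)\to(0,\infty)$. Then the family has a representation by uniformly $\alpha$-H\"older maps if and only if
\begin{equation}\label{e:W}
\sup_{x\neq y}\frac{W_\infty(\mu_x,\mu_y)}{d(x,y)^\alpha}<\infty .
\end{equation}
\end{maintheorem}

\begin{maintheorem}\label{th:C}
Let $k\ge1$ and $X=M=\T^2$. There is a family with densities between $1/2$ and $3/2$, bounded in $C^r(M)$ for every $r$, with the following properties. The map $x\mapsto\mu_x$ is Lipschitz for $W_\infty$, and $E_h\in C^k(X)$ for all $h\in W^{1,1}(M)$. The family is not boundedly $C^{k-1,1}$-representable.
\end{maintheorem}

For the last theorem, let $X$ be a compact manifold of dimension $d$, and let $M$ be any manifold without boundary. Let $\mu_x=\rho(x,\cdot)\Vol$ with $\rho:X\times M\to[0,\infty)$ lower semicontinuous. The set $U=\{\rho>0\}$ is open, and we denote its fibres by $U_x\subset M$. A \emph{section} is a continuous map $X\to M$ whose graph lies in $U$.

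\begin{maintheorem}\label{th:D}
The following are equivalent.
\begin{enumerate}
\item The family is represented by a random section.
\item The family is represented by a random $C^\infty$ section.
\item There are countably many sections $\varphi_j$ and numbers $p_j>0$ such that, for every $x$ and every component $V$ of $U_x$,
\[
\mu_x(V)=\sum_{j:\ \varphi_j(x)\in V}p_j .
\]
\end{enumerate}
If $\int_U\rho\,\dist(\cdot,U^c)^{-d}<\infty$, these conditions are also equivalent to the existence of a representation by Lipschitz maps.
\end{maintheorem}

When all $U_x$ are connected, (iii) says only that one section exists. By Taylor's formula, the integral condition holds if $X$ and $M$ are closed and $\rho\in C^d(X\times M)$ is positive on the interior of its support.

\subsection*{On the proofs}
For $k\geq1$, we use \eqref{e:test} to write $g-1$ as a sum of divergences, one for each dyadic scale, and follow the corresponding Moser flows in turn (Section~\ref{s:moser}).

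For $k=0$ the Lipschitz constants of these flows multiply too fast. We replace them by random maps that collapse most of each small cube to a point. One such map refines the law over any number of dyadic scales, with a Lipschitz constant independent of that number (Section~\ref{s:rough}). Decay at the boundary is handled by a decomposition into layers (Section~\ref{s:layers}).

Necessity in Theorem~\ref{th:A} follows by smoothing the test function at a scale larger than the increment of the parameter (Section~\ref{s:proof}). We use the standard descriptions of $C^s$, for non-integer $s$, by dyadic decompositions and by finite differences \cite[\S2.5]{Tri83}.

\section{Moser coupling with optimal regularity}\label{s:moser}

We work in the setting of Theorem~\ref{th:A}, with $n=\dim M$ and $d=\dim X$. The manifold $M$ is covered by finitely many charts with values in $\HH=\{m\in\R^n:m_n\ge0\}$ in which
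\[
\mu=J\nu,\qquad \nu=m_n^a\,dm,
\]
with $J$ smooth and positive. Interior charts are placed away from $\partial\HH$. A \emph{cube in $\HH$} is the intersection with $\HH$ of an axis-parallel cube centred in $\HH$. If $v$ is smooth and admissible, then $v_n/m_n$ is smooth, and
\[
\|\Div_\mu v\|_{C^r}\le C\|v\|_{C^{r+1}},\qquad
\int h\Div_\mu v\,d\mu=-\int\nabla h\cdot v\,d\mu .
\]

\subsection{Two linear tools}

\begin{lemma}\label{l:div}
In each of the following cases there is a linear operator $\mathcal B$, from smooth functions of integral zero to smooth admissible fields, that is a right inverse of the divergence and satisfies $\|\mathcal Bu\|_{C^r}\le C_r\|u\|_{C^r}$ for all $r$.
\begin{enumerate}
\item Functions and fields are supported in a closed cube $Q$ in $\HH$, and the measure is $\nu$. The constants depend on the side of $Q$ but not on its position.
\item The space is $(M,\mu)$.
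\item Functions are supported in a fixed compact subset of a connected manifold without boundary, fields are supported in a larger fixed compact set, and the measure is $\Vol$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), choose bump functions $\beta_i$ of integral one on the sides of $Q$. For $0\le i<n$ put $u_i=\beta_1(m_1)\cdots\beta_i(m_i)\int u\,dm_1\cdots dm_i$. The components of $\mathcal Bu$ are
\[
v_i=\int_{-\infty}^{m_i}(u_{i-1}-u_i)\,dm_i\quad(i<n),\qquad
v_n=\int_0^{m_n}\Big(\frac{\sigma}{m_n}\Big)^{a}u_{n-1}(m',\sigma)\,d\sigma .
\]
The bounds are immediate if $m_n\geq1$ on $Q$. Otherwise they follow from $v_n=m_n\int_0^1\sigma^au_{n-1}(m',\sigma m_n)\,d\sigma$.

In the other cases, cover the compact set by finitely many coordinate cubes with connected union. Split $u$ by a partition of unity. Then pass the integrals of the pieces along a spanning tree of the cover, using fixed bump functions in the overlaps. This writes $u$ linearly as a sum of functions of integral zero, each supported in one cube, and (i) applies.
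\end{proof}

Since $\mathcal B$ is linear and bounded in every $C^r$, it also preserves bounds on derivatives in a parameter.

Take a smooth function that is positive exactly on $(-2/3,2/3)^n$, vanishes elsewhere, and whose integer translates sum to one. For $0<\delta\le1$, let $\phi_i$, $i\in\mathbb Z^{n-1}\times\mathbb N_0$, be these translates dilated by $\delta$. They sum to one on $\{m_n>-\delta/3\}$. Let $\Pi_i$ be the orthogonal projection in $L^2(\HH,\phi_i\nu)$ onto the polynomials of degree at most $k$, and put
\[
S_\delta h=\sum_i\phi_i\,\Pi_ih .
\]
This operator is symmetric in $L^2(\nu)$, has range $O(\delta)$, and fixes polynomials of degree at most $k$. We write $\|u\|_*$ for the supremum of $\int uh\,d\nu$ over $h\in C_c^\infty(\HH)$ with $\|h\|_{W^{1,1}(\nu)}\le1$. The test functions need not vanish on $\partial\HH$.

\begin{lemma}\label{l:S}
With constants independent of $\delta$,
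\begin{gather}
\|S_\delta u\|_{C^r}\le C\delta^{-r}\|u\|_\infty,\qquad
\|S_\delta u\|_{C^r}\le C\delta^{-1-r}\|u\|_*,\label{e:S1}\\
\int_\HH\sup_{|m'-m|\le C_0\delta}|D^rS_\delta h(m')|\,d\nu(m)\le C\delta^{1-r}\|\nabla h\|_{L^1(\nu)}\quad(r\ge1),\label{e:S2}\\
\|u-S_\delta u\|_*\le C\delta^{k+1}\|u\|_{C^k}.\label{e:S3}
\end{gather}
In \eqref{e:S2}, $C_0$ is any fixed number and $m'_n>-\delta/3$. Moreover $\|S_\delta u\|_*\le C\|u\|_*$.
\end{lemma}

\begin{proof}
Let $Q_i=\HH\cap\{\phi_i>0\}$. After rescaling and normalising, $\nu|_{Q_i}$ is either $m_n^a\,dm$ on a fixed half cube, or has density bounded above and below on a fixed cube. Hence the coefficients of $\Pi_iu$ in the rescaled variable have the form $\nu(Q_i)^{-1}\int u\,\phi_ip\,d\nu$, with polynomials $p$ that are uniformly bounded on $Q_i$. This gives \eqref{e:S1}.

The measure $\nu$ is doubling. On every cube $Q$ in $\HH$ of side $\ell$ it satisfies
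\[
\inf_{c\in\R}\int_Q|h-c|\,d\nu\le C\ell\int_Q|\nabla h|\,d\nu .
\]
In one variable this follows by taking for $c$ the value at the right endpoint, since the weight is nondecreasing. The general case follows one variable at a time. As $S_\delta$ fixes constants, the supremum in \eqref{e:S2} is at most $C\delta^{1-r}$ times the $\nu$-mean of $|\nabla h|$ over a cube of side $C\delta$ about $m$. Integration gives \eqref{e:S2}.

Choose polynomials $p_i$ of degree at most $k$ with $|u-p_i|\le C\delta^k\|u\|_{C^k}$ on $Q_i$. Then
\[
\int h(u-S_\delta u)\,d\nu=\sum_i\int\phi_i(h-\Pi_ih)(u-p_i)\,d\nu,
\]
and the Poincar\'e inequality gives \eqref{e:S3}. Finally, $S_\delta$ is uniformly bounded on $L^1(\nu)$ by symmetry, and hence on $W^{1,1}(\nu)$ by \eqref{e:S2}. The last assertion follows by duality.
\end{proof}

\subsection{The linearised equation}

\begin{proposition}\label{p:linear}
Suppose that $k\ge1$ and that \eqref{e:test} holds. Then $g=1+\sum_{j\ge0}\Div_\mu v_j$, with uniform convergence, where the $v_j$ are smooth admissible fields and
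\begin{equation}\label{e:vj}
\|v_j\|_{C^r(X\times M)}\le C2^{j(r-s)}\qquad(0\le r\le k+2).
\end{equation}
\end{proposition}

\begin{proof}
The functions $g(x,\cdot)$ are equicontinuous and depend weakly continuously on $x$, so $g$ is continuous. Take an element $\psi(x)\phi(m)$ of a product partition of unity subordinate to charts. Regard $G=\psi\phi Jg$ as a compactly supported function on $\R^d\times\HH$. It is bounded in $C^k$ along $\HH$, and $x\mapsto\int hG(x,\cdot)\,d\nu$ has $C^s$ norm at most $C\|h\|_{W^{1,1}(\nu)}$.

Let $\mathcal A_j$ be the Fourier multiplier in $x$ with symbol $\vartheta(2^{-j}\cdot)$, where $\vartheta$ is smooth, equals one on the unit ball, and vanishes outside the ball of radius two. Write $S_j$ for $S_{2^{-j}}$. Then $G=\mathcal A_0S_0G+\sum_{j\geq 0}u_j$, where
\[
u_j=S_{j+1}(\mathcal A_{j+1}-\mathcal A_j)G+\mathcal A_j(S_{j+1}-S_j)G .
\]
Fix $j$, and put $\delta=2^{-j}$. We claim that, for every $x$,
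\begin{equation}\label{e:uj}
\|u_j(x,\cdot)\|_*\le C\delta^s,\qquad\|u_j(x,\cdot)\|_{C^r}\le C_r\delta^{s-1-r}.
\end{equation}
The bound on $C^s$ norms gives $\|(\mathcal A_{j+1}-\mathcal A_j)G(x,\cdot)\|_*\le C\delta^s$, so Lemma~\ref{l:S} handles the first term of $u_j$. The second has $*$-norm at most $C\delta^{k+1}$ by \eqref{e:S3}. Its $C^r$ norm is at most $C\delta^{k-r}$, because $S_{j+1}-S_j$ has range $O(\delta)$ and annihilates polynomials of degree at most $k$. This proves \eqref{e:uj}.

Apply the Hahn--Banach theorem in $L^1(\R^d\times\HH,dx\,d\nu)^{1+n}$ to the subspace of pairs $(h,\nabla_mh)$. It yields measurable $e^0$ and $v^0$, bounded by $C\delta^s$, such that for almost every $x$ and all $h$,
\[
\int u_jh\,d\nu=\int(e^0h+v^0\cdot\nabla h)\,d\nu .
\]
Let $z_i$ be the function defined by $\int hz_i\,d\nu=\int\phi_iv^0\cdot\nabla S_\delta h\,d\nu$. By the symmetry of $S_\delta$,
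\[
u_j=S_\delta e^0+\sum_i\big[z_i+\phi_i(u_j-\Pi_iu_j)\big].
\]
Each bracket has $\nu$-integral zero and is supported in a cube of side $C\delta$. Its $C^r$ norm in $m$ is at most $C_r\delta^{s-1-r}$, by \eqref{e:uj} and the description of $\Pi_i$ in the proof of Lemma~\ref{l:S}. Apply Lemma~\ref{l:div}(i), rescaled by $\delta$, to each bracket. The cubes have bounded overlap, so
\[
u_j=e_j+\Div_\nu v_j,
\]
where $v_j$ is admissible and both $e_j$ and $v_j$ have $C^r$ norm in $m$ at most $C_r\delta^{s-r}$. Now apply $\mathcal A_{j+2}$, which fixes $u_j$. After this, the same bounds hold jointly in $(x,m)$. We absorb $\mathcal A_0S_0G$ into $e_0$.

Let $\zeta$ be a cutoff supported in the chart and equal to one on the support of $G$. Then
\[
G=\sum_j\big[\zeta e_j-\nabla_m\zeta\cdot v_j+\Div_\nu(\zeta v_j)\big].
\]
Divide by $J$ and sum over the partition of unity. This gives $g=\sum_j(e_j+\Div_\mu v_j)$ on $X\times M$, with new $e_j$ and $v_j$ satisfying \eqref{e:vj}. The means $\bar e_j(x)=\int e_j\,d\mu$ sum to one. It remains to add $\mathcal B(e_j-\bar e_j)$ to $v_j$, using Lemma~\ref{l:div}(ii).
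\end{proof}

\subsection{The flow}

\begin{proposition}\label{p:flow}
Suppose that $k\ge1$ and that \eqref{e:test} holds. Then (iii) and (iv) of Theorem~\ref{th:A} hold.
\end{proposition}

\begin{proof}
By \eqref{e:vj}, $\sum_jv_j$ is of class $C^s$, which is (iii).

Put $g^j=1+\sum_{i<j}\Div_\mu v_i$. After absorbing finitely many $v_i$ into $v_0$, we may assume that all $g^j$ have a common positive lower bound. Since $s>1$, we have $\|g^j\|_{C^r}\le C2^{jr}$ for $r\le k+1$. For $\tau\in[j,j+1)$, let $g^\tau$ interpolate affinely between $g^j$ and $g^{j+1}$, and let $\xi_\tau=-v_j/g^\tau$. Then
\[
\partial_\tau g^\tau+\Div_\mu(g^\tau\xi_\tau)=0,\qquad
\|\xi_\tau\|_{C^r}\le C2^{\tau(r-s)}\quad(r\le k+1).
\]
The flow $F_\tau$ of $\xi_\tau$ on $X\times M$ preserves each fibre and pushes $\mu$ to $g^\tau(x,\cdot)\mu$.

Since $\int_0^\infty\|\xi_\tau\|_{C^k}\,d\tau<\infty$, Gronwall's inequality bounds $\|F_\tau\|_{C^k}$ and the Lipschitz constant of $F_\tau^{-1}$, uniformly in $\tau$. The chain rule then gives
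\begin{align*}
\|\partial_\tau F_\tau\|_{C^k}&\le C2^{-\tau\alpha},\\
\|\partial_\tau F_\tau\|_{C^{k+1}}&\le C2^{-\tau(s-1)}\|F_\tau\|_{C^{k+1}}+C2^{\tau(1-\alpha)} .
\end{align*}
Thus $F_\tau$ converges to a map $F$, with
\[
\|F-F_\tau\|_{C^k}\le C2^{-\tau\alpha},\qquad \|F_\tau\|_{C^{k+1}}\le C2^{\tau(1-\alpha)} .
\]
To compare $D^kF$ at two points, take $2^{-\tau}$ equal to their distance. This shows that $F\in C^{k,\alpha}$. On each fibre, $F$ is a surjective bi-Lipschitz $C^1$ map, hence a diffeomorphism, and it pushes $\mu$ to $\mu_x$.
\end{proof}

\section{Random transport for rough densities}\label{s:rough}

\begin{proposition}\label{p:rough}
Let $X$ be a doubling metric space, $M$ a compact manifold, and $0<\alpha<1$. Suppose that the densities with respect to $\Vol$ lie in $[\kappa^{-1},\kappa]$, and that
\[
|E_h(x)-E_h(y)|\le L\,d(x,y)^\alpha\|h\|_{W^{1,1}(M)}
\]
for all Lipschitz $h$. Then there is a representation with $d(f(x),f(y))\le CL\,d(x,y)^\alpha$. The constant $C$ depends only on $M$, $\kappa$, $\alpha$ and the doubling constant.
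\end{proposition}

We first recall a well-known estimate.

\begin{lemma}\label{l:Winf}
Let $\sigma,\sigma'$ be finite measures on $\T^n$ with densities at least $c>0$. If $|\int h\,d(\sigma-\sigma')|\le\delta\|\nabla h\|_{L^1}$ for all smooth $h$, then $W_\infty(\sigma,\sigma')\le\delta/c$.
\end{lemma}

\begin{proof}
By Hahn--Banach, $\sigma-\sigma'=\Div v$ with $|v|\le\delta$. Mollify all three objects. The flow of $v/((1-\tau)\sigma+\tau\sigma')$, $0\le\tau\le1$, then carries $\sigma$ to $\sigma'$ with speed at most $\delta/c$. Take a weak limit of the resulting couplings.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rough}]
We may assume $L>0$.

\textbf{Step 1: Reduction to a torus.}
If $M$ has boundary, put half of $\mu_x$ on each half of the double of $M$. The hypotheses persist, and the folding map is Lipschitz. So let $M$ be closed.

Embed $M$ in $\R^{n-1}$ for some $n$, and let $\pi$ be the projection of a tubular neighbourhood containing $M+[-2\delta,2\delta]^{n-1}$. Choose a smooth closed curve $\gamma$ in $M$ that passes within $\delta$ of every point, and a tent map $\beta$ from $\T$ onto $[-2\delta,2\delta]$. Define $P:\T^n\to M$ by
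\[
P(u)=\pi\big(\gamma(u_1)+(\beta(u_2),\dots,\beta(u_n))\big).
\]
This map is Lipschitz, and $P_*\Leb$ has bounded density. Every point of $M$ has a preimage near which $P$ is a smooth submersion. We may therefore cover $M$ by finitely many open sets $O_i$ admitting smooth embeddings $\iota_i:\overline O_i\times\overline B\to\T^n$ of codimension zero, where $B$ is a ball and $P(\iota_i(m,b))=m$.

Let $\{\phi_i\}$ be a partition of unity subordinate to this cover, and $db$ the uniform probability on $B$. For a small $c>0$, put
\[
\tilde\mu_x=2c\Leb+\sum_i(\iota_i)_*\big(\phi_i\,(\mu_x-2cP_*\Leb)\otimes db\big).
\]
Then $P_*\tilde\mu_x=\mu_x$, and $\tilde\mu_x$ has a uniformly bounded density that is at least $2c$. Moreover $\int h\,d(\tilde\mu_x-\tilde\mu_y)=E_{\bar h}(x)-E_{\bar h}(y)$, where $\bar h=\sum_i\phi_i\int h(\iota_i(\cdot,b))\,db$. If $h$ has mean zero, then $\|\bar h\|_{W^{1,1}}\le C\|\nabla h\|_{L^1}$. So Lemma~\ref{l:Winf} applies to the measures $\tilde\mu_x-c\Leb$.

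It suffices to represent $\tilde\mu_x$. Drop the tilde, enlarge $\kappa$, give $\T^n$ the supremum distance, and rescale the metric of $X$. We are reduced to the case
\[
\mu_x=c\Leb+\mu_x'\le\kappa\Leb,\qquad\mu'_x\geq0,\qquad W_\infty(\mu'_x,\mu'_y)\le d(x,y)^\alpha .
\]

\textbf{Step 2: Scales.}
We shall choose an integer $J$, a number $A$, an integer $\lambda\geq2$ and a number $B$, in this order. Constants denoted by $C$ do not depend on $j$, $A$, $\lambda$ or $B$. Put
\[
\ell_j=\lambda^{-j}/4,\qquad r_j=\ell_j^{1/\alpha}/2 .
\]
Let $\mathcal Q_j$ be the grid of half-open cubes of side $\ell_j$. Let $\mathcal S_j$ be its subdivision into half-open \emph{cells} of side $\ell_j/J$. For a signed measure $\nu$, put $\|\nu\|_j=\max_{S\in\mathcal S_j}|\nu|(S)/|S|$.

Since $X$ is doubling, it has a partition of unity $\{\psi_z^j\}$, indexed by a maximal $r_j/2$-separated set, such that $\psi^j_z$ vanishes outside $B(z,r_j)$ and $\sum_z|\psi^j_z(x)-\psi^j_z(y)|\le Cd(x,y)/r_j$. Put $\mu_x^j=\sum_z\psi^j_z(x)\mu_z$.

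For $Q\in\mathcal Q_j$, let $Q^*$ be the concentric half-open cube of side $3\ell_j$. Fix couplings $\pi_{zz'}$ of $\mu'_z$ and $\mu'_{z'}$ that move mass by at most $d(z,z')^\alpha$, and define
\[
\sigma_{Q,x}=3^{-n}c\Leb|_{Q^*}+\sum_{z,z'}\psi^j_z(x)\psi^{j+1}_{z'}(x)\,\pi_{zz'}(Q\times\cdot).
\]
The couplings that occur move mass by at most $\ell_j$. Hence $\sigma_{Q,x}$ is concentrated on $Q^*$, where its density lies in $[3^{-n}c,\kappa]$. Also,
\begin{equation}\label{e:target}
\begin{gathered}
\sigma_{Q,x}(Q^*)=\mu_x^j(Q),\qquad\sum_Q\sigma_{Q,x}=\mu_x^{j+1},\\
\|\sigma_{Q,x}-\sigma_{Q,y}\|_{j+1}\le Cd(x,y)/r_{j+1}.
\end{gathered}
\end{equation}

\textbf{Step 3: Sampling a cell.}
Consider a cube made of $N$ cells of side $\ell$. Order the cells so that consecutive ones share a face, and join their centres. This gives an $N\ell$-Lipschitz path $\gamma$ on $[0,1]$ that spends an open interval $I_S$ of length $1/N$ in each cell $S$. For $p\in\R^N$, let $\eta_p$ be the image under $\gamma$ of the measure with density $\sum_Sp_S\one_{I_S}$. Thus $\eta_p(S)=p_S/N$.

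Suppose that the entries of $p$ have mean one and are at least $b>0$. Let $\Phi_p$ be the distribution function of this density, and let $\omega$ be uniform on $[0,1]$. Then $Y_p=\gamma(\Phi_p^{-1}(\omega))$ has law $\eta_p$. For two such vectors and the same $\omega$,
\begin{equation}\label{e:quantile}
|Y_p-Y_{p'}|\le N\ell\,b^{-1}\|p-p'\|_\infty .
\end{equation}

\textbf{Step 4: The induction hypothesis.}
We construct random maps $f_j:X\to\T^n$ such that, with $\nu_x^j$ the law of $f_j(x)$,
\begin{itemize}
\item[(a)] $\nu_x^j(S)=\mu^j_x(S)$ for every $S\in\mathcal S_j$;
\item[(b)] $\|\nu^j_x-\nu^j_y\|_j\le A\,d(x,y)/r_j$;
\item[(c)] $f_j$ is $B\ell_j/r_j$-Lipschitz.
\end{itemize}
For $j=0$, apply Step 3 to the unit cube with $p_S=\mu_x^0(S)/|S|$. The three properties hold if $A,B\ge C$.

Suppose that $f_j$ is given, and write $\nu_x=\nu^j_x$. We require $\lambda^{1/\alpha}\ge A$, so that
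\begin{equation}\label{e:b}
\|\nu_x-\nu_y\|_j\le d(x,y)/r_{j+1}.
\end{equation}

\textbf{Step 5: Collapsing a cube.}
Fix $Q\in\mathcal Q_j$, and identify $Q^*$ with a cube in $\R^n$. For $m\in Q$ put $\chi(m)=\min\{1,J\dist(m,\partial Q)/\ell_j\}$. Let $Z$ be uniform on $[-\ell_j,\ell_j]^n$. For signed measures $\nu$ on $\T^n$ and $\eta$ on $Q^*$, let $H_Q(\nu,\eta)$ be the image of $\nu|_Q\otimes\eta\otimes\operatorname{law}(Z)$ under
\[
(m,Y,Z)\longmapsto(1-\chi(m))(m+Z)+\chi(m)Y\in Q^* .
\]
We claim that
\begin{equation}\label{e:H}
\|H_Q(\nu,\eta)\|_{j+1}\le3^n\,|\nu|(Q)\,\|\eta\|_{j+1}.
\end{equation}
It suffices to consider $\nu=\delta_m$. If $\chi(m)\le1/2$, then for fixed $Y$ the image is uniform on a cube of side at least $\ell_j$, while $|\eta|(Q^*)\le3^n\ell_j^n\|\eta\|_{j+1}$. If $\chi(m)\ge1/2$, then for fixed $Z$ the preimage of a cell meets at most $3^n$ cells. This proves \eqref{e:H}.

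Let $R$ be the union of the cells of $\mathcal S_j$ in $Q$ that touch $\partial Q$. On $Q\setminus R$ we have $\chi=1$, and (a) gives $\nu_x(R)/\nu_x(Q)\le2n\kappa/(cJ)$. Applying \eqref{e:H} to $\nu_x|_R$, we obtain
\begin{equation}\label{e:near}
\Big\|\frac{H_Q(\nu_x,\eta)}{\nu_x(Q)}-\eta\Big\|_{j+1}\le(3^n+1)\frac{2n\kappa}{cJ}\,\|\eta\|_{j+1}.
\end{equation}

\textbf{Step 6: Choosing the law of $Y$.}
Apply Step 3 to the $N=(3J\lambda)^n$ cells of $\mathcal S_{j+1}$ in $Q^*$. Note that $\|\eta_p\|_{j+1}=\|p\|_\infty/|Q^*|$. Define an operator $K_x$ on $(\R^N,\|\cdot\|_\infty)$ and a vector $q_x$ by
\[
(K_xp)_S=\frac{N\,H_Q(\nu_x,\eta_p)(S)}{\nu_x(Q)},\qquad
(q_x)_S=\frac{N\,\sigma_{Q,x}(S)}{\nu_x(Q)} .
\]
The entries of $q_x$ have mean one and lie in $[c/\kappa,3^n\kappa/c]$. The operator $K_x$ preserves the mean, and $\|K_x-\mathrm{Id}\|\le(3^n+1)2n\kappa/(cJ)$ by \eqref{e:near}.

Fix $J$, depending only on $n$, $c$ and $\kappa$, so large that $\|K_x^{-1}\|\le2$ and all entries of $p_{Q,x}:=K_x^{-1}q_x$ are at least $c/(2\kappa)$. These entries have mean one and are at most $C$. By \eqref{e:target}, \eqref{e:b} and \eqref{e:H}, both $K_x$ and $q_x$ are $C/r_{j+1}$-Lipschitz in $x$. Therefore
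\begin{equation}\label{e:p}
\|p_{Q,x}-p_{Q,y}\|_\infty\le Cd(x,y)/r_{j+1}.
\end{equation}

\textbf{Step 7: Closing the induction.}
Take $\omega$ and $Z$ independent of each other and of $f_j$. Define
\[
T_x(m)=(1-\chi(m))(m+Z)+\chi(m)Y_{p_{Q,x}}\quad(m\in Q\in\mathcal Q_j),
\]
and put $f_{j+1}(x)=T_x(f_j(x))$. The pieces of $T_x$ agree on the faces of the grid, where they equal $m+Z$. The map $T_x$ is $(1+3J)$-Lipschitz and moves points by at most $3\ell_j$.

We have $\nu_x^{j+1}=\sum_QH_Q(\nu_x,\eta_{p_{Q,x}})$. The choice of $p_{Q,x}$ and \eqref{e:target} give (a). Each cell lies in $3^n$ of the cubes $Q^*$. So bilinearity of $H_Q$, with \eqref{e:b}, \eqref{e:H} and \eqref{e:p}, gives (b) with a constant $C$ in place of $A$. We fix $A$ larger than this constant and the one in Step 4.

By \eqref{e:quantile} and \eqref{e:p}, the Lipschitz constant of $f_{j+1}$ is at most
\[
(1+3J)B\frac{\ell_j}{r_j}+CN\frac{\ell_{j+1}}{r_{j+1}}
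=\Big((1+3J)\lambda^{1-1/\alpha}B+CN\Big)\frac{\ell_{j+1}}{r_{j+1}} .
\]
Since $\alpha<1$, we can fix $\lambda$ with $\lambda^{1/\alpha}\ge A$ and $(1+3J)\lambda^{1-1/\alpha}\le1/2$. Then (c) holds once $B\ge2CN$.

\textbf{Step 8: The limit.}
The maps $f_j$ converge uniformly to a map $f$, and $|f-f_j|\le6\ell_j$. By (a), and since $W_\infty(\mu_x^j,\mu_x)\le\ell_j$, the law of $f(x)$ is $\mu_x$. If $r_{j+1}<d(x,y)\le r_j$, then
\[
|f(x)-f(y)|\le(B+12)\ell_j\le2\lambda(B+12)\,d(x,y)^\alpha .
\]
For $d(x,y)>r_0$ we use the boundedness of $\T^n$.
\end{proof}

\section{Layers near the boundary}\label{s:layers}

In this section we assume \eqref{e:profile}. Fix $t_0>0$ so small that $\{t\le2t_0\}$ is a collar on which $t$ is the distance to $\partial M$. A \emph{layer} is a set $A=\{t'<t<t''\}$ with $0\le t'\le t_0$ and with $t''\le t_0$ or $t''=\infty$. We write $w_A=\sup_Aw\circ t$ and $\|h\|=\|h\|_{W^{1,1}(M,\Vol)}$. Consider the following condition, required for all layers $A$ and all Lipschitz functions $h$:
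\begin{equation}\label{e:layer}
\Big|\int_Ah\,d(\mu_x-\mu_y)\Big|\le C\,w_A\,d(x,y)^\alpha\,\|h\| .
\end{equation}

\begin{lemma}\label{l:layer}
Condition \eqref{e:layer} follows from \eqref{e:W}. In the setting of Theorem~\ref{th:A} with $k=0$ and $w(t)=t^a$, it also follows from \eqref{e:test}.
\end{lemma}

\begin{proof}
For small $\delta>0$, let $\zeta=\min\{1,(\dist(\cdot,\partial A)/\delta-5)_+\}$ on $A$ and $\zeta=0$ elsewhere. Here $\partial A=\{t=t'\}\cup\{t=t''\}$, and $\zeta=\one_A$ if this set is empty. The trace inequality $\int_{\{t=\sigma\}}|h|\le C\|h\|$ holds uniformly for $\sigma\le2t_0$. Hence $u=\zeta h$ satisfies
\[
\int_A|h-u|\le C\delta\|h\|,\qquad\|u\|\le C\|h\| .
\]
If \eqref{e:test} holds, apply it to $u$ and let $\delta\to0$.

Suppose instead that \eqref{e:W} holds, and take $\delta=W_\infty(\mu_x,\mu_y)$. We must bound the left side of \eqref{e:layer} by $Cw_A\delta\|h\|$. This is trivial if $\delta$ is zero or is not small. Otherwise, let $u_\delta(m)$ be the mean of $u$ over $B(m,\delta)$, and let $G(m)$ be the mean of $|\nabla u|$ over $B(m,2\delta)$. The Poincar\'e inequality on small balls gives $\|u-u_\delta\|_{L^1}\le C\delta\|u\|$, and
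\[
|u_\delta(m)-u_\delta(m')|\le C\delta\,G(m)\qquad\text{if }d(m,m')\le\delta .
\]
Also $\int G\le C\|u\|$. The functions $u$, $u_\delta$ and $G$ vanish outside $A$, and the densities are at most $\kappa w_A$ on $A$. Integrating the last display against an optimal coupling completes the proof.
\end{proof}

\begin{proposition}\label{p:layer}
Let $X$ be doubling and $0<\alpha<1$. If \eqref{e:profile} and \eqref{e:layer} hold, the family has a representation by uniformly $\alpha$-H\"older maps.
\end{proposition}

\begin{proof}
If $w\circ t$ is bounded below, this is Proposition~\ref{p:rough}. Otherwise $w(0+)=0$. For large $i$ put
\[
t_i=\inf\{\sigma:w(\sigma)\ge2^{-i}\},\qquad M_i=\{t\ge t_i\},\qquad A_i=M_i\setminus M_{i-1}.
\]
Then $2^{-i}\le w\circ t\le2^{1-i}$ almost everywhere on $A_i$. Let $b$ be the uniform probability density on a closed ball disjoint from the collar, and let $\varepsilon=1/(2\kappa)$. For a large $i_0$ and all $i>i_0$, define
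\begin{align*}
\rho_x^i&=(\rho_x-\varepsilon2^{1-i})\one_{A_i}+\varepsilon2^{-i}\one_{M_i}+\big(\kappa2^{1-i}-\mu_x(A_i)\big)b,\\
\rho_x^{i_0}&=(\rho_x-\varepsilon2^{-i_0})\one_{M_{i_0}}-\big(\kappa2^{1-i_0}-\mu_x(M\setminus M_{i_0})\big)b .
\end{align*}
These functions sum to $\rho_x$, and their integrals do not depend on $x$. Fix $i_0$ so large that $t_{i_0}\le t_0$ and $\rho_x^{i_0}\geq\rho_x/2$ on the ball. Then each $\rho^i_x$ vanishes outside $M_i$ and lies between $2^{-i}/C$ and $C2^{-i}$ on $M_i$, with $C$ independent of $i$ and $x$.

Extend a Lipschitz function $h$ from $M_i$ to $M$ by reflection in $\{t=t_i\}$. This increases its $W^{1,1}$ norm by at most a fixed factor. Setting $A_{i_0}=M_{i_0}$, we have for every $i\geq i_0$
\[
\int h(\rho_x^i-\rho_y^i)=\int_{A_i}\Big(h-\int hb\Big)\,d(\mu_x-\mu_y).
\]
By \eqref{e:layer}, the modulus of this is at most $C2^{-i}d(x,y)^\alpha\|h\|_{W^{1,1}(M_i)}$.

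Stretching the collar identifies $M_i$ with $M$ by uniformly bi-Lipschitz maps. Proposition~\ref{p:rough} therefore represents each normalised family $\rho^i_x$, with a H\"older constant independent of $i$. Choose $i$ at random with probability $\int\rho_x^i$, and use the corresponding representation.
\end{proof}

\section{Proof of Theorems A and B}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
If $f$ is a representation, then $(f(x),f(y))$ couples $\mu_x$ and $\mu_y$. So \eqref{e:W} is necessary, as observed in \cite{JMPR}. Sufficiency follows from Lemma~\ref{l:layer} and Proposition~\ref{p:layer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
For $k=0$, (ii) implies (i) by Lemma~\ref{l:layer} and Proposition~\ref{p:layer}. For $k\ge1$, (ii) implies (iii) and (iv) by Proposition~\ref{p:flow}. Condition (iv) gives (i) by taking $f=F(\cdot,m)$ with $m$ of law $\mu$. Condition (iii) gives (ii), since then $E_h(x)=\int(h-\nabla h\cdot v(x,\cdot))\,d\mu$.

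It remains to show that (i) implies \eqref{e:test}, for every $k\geq0$. Let $f$ be a bounded $C^s$ representation. By density and a partition of unity, we may assume that $h$ is smooth and supported in a small coordinate ball. Normalise $\|h\|_{W^{1,1}(\mu)}=1$. The function $E_h$ is continuous and bounded by $C$. It therefore suffices to prove, for one integer $r>s$, that in charts of $X$ the $r$-th differences satisfy
\[
|\Delta_y^rE_h(x)|\le C\tau^s,\qquad\tau=|y|\ \text{small}.
\]

Put $\delta=\tau^{s/(k+1)}$, so that $\delta\ge\max\{\tau,\tau^s\}$, and let $h_\delta=S_\delta h$. By \eqref{e:S3} and the symmetry of $S_\delta$,
\[
\|E_h-E_{h_\delta}\|_\infty\le C\delta^{k+1}=C\tau^s .
\]
So we may replace $h$ by $h_\delta$.

If $f(x)$ lies outside a slightly larger coordinate ball, then $h_\delta(f(x+\sigma y))=0$ for $0\le\sigma\le r$. Otherwise this segment is mapped into the chart, and Taylor's formula gives
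\[
f(x+\sigma y)=p(\sigma)+O(\tau^s)\qquad(0\le\sigma\le r).
\]
Here $p$ is a polynomial of degree at most $k$, with $p(0)=f(x)$ and $|p^{(i)}|\le C\tau^i$ for $i\geq1$. All these points lie within $C_0\delta$ of $f(x)$. They also lie in $\{m_n>-\delta/3\}$, because either $p$ is constant or $\tau^s=\delta^{k+1}\le\delta^2$.

Let $G_i(m)$ denote the supremum in \eqref{e:S2} for the derivatives of order $i$. By the chain rule, $|(h_\delta\circ p)^{(r)}|\le C\tau^r\sum_{i=1}^rG_i(f(x))$. Consequently
\[
|\Delta_y^r(h_\delta\circ f)(x)|\le C\tau^sG_1(f(x))+C\tau^r\sum_{i=1}^rG_i(f(x)).
\]
The law of $f(x)$ is at most $C\nu$ in the chart. Taking expectations and using \eqref{e:S2}, we find
\[
|\Delta_y^rE_{h_\delta}(x)|\le C\tau^s+C\tau^r\delta^{1-r}\le C\tau^s+C\tau^{r(1-\alpha)/(k+1)} .
\]
Choose $r\ge s(k+1)/(1-\alpha)$.
\end{proof}

\section{Densities with arbitrary zeros}\label{s:zeros}

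We turn to Theorem~\ref{th:D}. For a section $\varphi$, let $V_\varphi(x)$ be the component of $U_x$ that contains $\varphi(x)$. Call two sections equivalent if these components agree for all $x$. Since $X$ is compact, equivalence classes are open in $C(X,M)$. Hence there are countably many classes, and each contains a smooth section.

\begin{lemma}\label{l:peel}
Let $\rho'$ be lower semicontinuous and positive on $U$, let $\varphi$ be a section, and let $p>0$. Suppose that $\int_{V_\varphi(x)}\rho'(x,\cdot)>p$ for every $x$. Then there is $\sigma\in C_c^\infty(U)$ with $p\sigma<\rho'$ on $U$, such that the $\sigma(x,\cdot)$ are probability densities on $V_\varphi(x)$ represented by a random smooth section.
\end{lemma}

\begin{proof}
We may take $\varphi$ smooth. Let $W=\{(x,m):m\in V_\varphi(x)\}$. Every compact subset of $V_\varphi(x_0)$ lies in a connected open set $O\ni\varphi(x_0)$ with compact closure in $V_\varphi(x_0)$. For $x$ near $x_0$ we have $\overline O\subset U_x$ and $\varphi(x)\in O$, so $\overline O\subset V_\varphi(x)$. In particular, $W$ is open.

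For each $x_0$, lower semicontinuity provides a smooth probability density $\sigma^{x_0}$, compactly supported in $V_\varphi(x_0)$, with $p\sigma^{x_0}<\rho'(x_0,\cdot)$ on its support. The same inequality holds for $x$ near $x_0$. A partition of unity on $X$ now gives a nonnegative $\sigma_1\in C_c^\infty(W)$ with fibre integrals one and $p\sigma_1<\rho'$ on $U$.

Embed $M$ in a Euclidean space, with tubular projection $\pi$. Let $Z$ be a random vector with a smooth density supported in a small ball. Then $f_0(x)=\pi(\varphi(x)+Z)$ is a random smooth section. As $\pi$ is a submersion, $f_0$ represents a density $\sigma_0\in C_c^\infty(W)$.

Locally in $x$, apply Lemma~\ref{l:div}(iii) to $\sigma_0-\sigma_1$ in sets $O$ as above, and patch by a partition of unity on $X$. This gives a smooth field $v$ along $M$, compactly supported in $W$, with $\Div v=\sigma_0-\sigma_1$. Choose a nonnegative $b\in C_c^\infty(W)$ that is positive on the support of $v$. After multiplying $b$ by a small constant, we have $p(\sigma_1+b)<\rho'$ on $U$.

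The field $v/((1-\tau)\sigma_0+\tau\sigma_1+b)$, $0\le\tau\le1$, is smooth and compactly supported in $W$. Its time-one map $\Phi_x$ pushes $\sigma_0+b$ to $\sigma_1+b$ in each fibre. Hence $\Phi_x(f_0(x))$ represents a smooth density $\sigma\le\sigma_1+b$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:D}]
Clearly (ii) implies (i). Given (i), choose one section $\varphi_j$ in each class of positive probability, and let $p_j$ be that probability. Then (iii) holds.

Assume (iii). Summing over components gives $\sum_jp_j=1$. By splitting each weight into infinitely many, we may assume that every section occurs infinitely often in the list. Put $\rho^0=\rho$. We construct lower semicontinuous functions $\rho^j$, positive on $U$, such that
\[
\int_V\rho^j(x,\cdot)=\sum_{i>j:\ \varphi_i(x)\in V}p_i
\]
for every $x$ and every component $V$ of $U_x$. Given $\rho^{j-1}$, Lemma~\ref{l:peel} applies to $\varphi_j$ and $p_j$, because $\varphi_j$ occurs again later. Let $\sigma^j$ be the resulting density, and put $\rho^j=\rho^{j-1}-p_j\sigma^j$.

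The fibre integrals of $\rho^j$ tend to zero. Thus $\mu_x=\sum_jp_j\sigma^j(x,\cdot)\Vol$ for every $x$. Mixing the representations of the $\sigma^j$ with weights $p_j$ proves (ii).

For the last assertion, let $f$ be a Lipschitz representation, and put
\[
I=\int_X\dist\big((x,f(x)),U^c\big)^{-d}\,dx .
\]
The hypothesis says that $\E I<\infty$. If the graph of $f$ meets $U^c$ above $x_0$, the integrand is at least a positive multiple of $d(x,x_0)^{-d}$, so $I=\infty$. Hence $f$ is almost surely a section.
\end{proof}

\section{Examples}\label{s:examples}

\subsection{Failure at integer orders}

\begin{proof}[Proof of Theorem~\ref{th:C}]
Write $e(\sigma)=e^{2\pi i\sigma}$, and let $\T^2=\R^2/\mathbb Z^2$.

\textbf{Step 1: Two Riesz products.}
Fix an integer $N\geq1$, and put $b=9^N$ and $\varepsilon=N^{-1/2}$. For $1\le j\le2N$, let $\theta_j(z)=2\pi b^jz_1$ if $j$ is odd and $\theta_j(z)=2\pi b^jz_2$ if $j$ is even. Define
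\[
P=\operatorname{Im}\prod_{j}(1+i\varepsilon\cos\theta_j),\qquad
R=\prod_j\big(1+(-1)^{j+1}\cos\theta_j\big).
\]
Then $|P|\le3$, $\int P=0$, $R\ge0$ and $\int R=1$. All Fourier coefficients of $P$ and $R$ have modulus at most one. Their frequencies are among the $9^N$ distinct vectors obtained by adding, subtracting or omitting the frequency of each $\theta_j$.

A nonzero frequency $\eta$ has \emph{type} $\iota=1$ if the largest index $j$ used is odd, and type $\iota=2$ otherwise. In either case $|\eta_{3-\iota}|\le2|\eta_\iota|/b$. The part of $P$ of type $1$ is
\[
P_1=\operatorname{Im}\sum_{j\text{ odd}}i\varepsilon\cos\theta_j\prod_{j'<j}(1+i\varepsilon\cos\theta_{j'}).
\]
Integration against $R$ replaces each $\cos\theta_j$ by $(-1)^{j+1}/2$. Therefore
\begin{equation}\label{e:riesz}
\int P_1R=\frac\varepsilon2\sum_{j=0}^{N-1}\Big(1+\frac{\varepsilon^2}4\Big)^j\ge\frac{\sqrt N}2 .
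\end{equation}

Define a real trigonometric polynomial $K$ of mean zero by $\widehat K(\eta)=(2\pi i\eta_\iota)^{1-k}\widehat P(\eta)$, where $\iota$ is the type of $\eta$. Consider the functions $\partial_1^kK-\partial_1P$ and $\partial_2^kK-\partial_2P$, and the mixed derivatives of $K$ of order $k$. Their coefficients at $\eta$ have modulus at most $8\pi|\eta_\iota|/b$. Integrating each term in the direction $\iota$ shows that each of them is the divergence of a field bounded by $4\cdot9^N/b=4$. So every derivative of $K$ of order $k$ is the divergence of a field bounded by $7$.

\textbf{Step 2: The family.}
Let $K_l$ be the polynomial obtained for $N=16^l$. Take strictly increasing integers $q_l\ge\|K_l\|_{C^l}$, subject to one further lower bound in Step 3, and put
\[
\rho(x,m)=1+\sum_{l\ge1}2^{-l-1}q_l^{-k}K_l(m+q_lx).
\]
These probability densities lie in $[1/2,3/2]$ and are bounded in every $C^r(M)$. The $l$-th term contributes to $E_h$ a smooth function of mean zero whose derivatives of order $k$ are at most $7\cdot2^{-l-1}\|\nabla h\|_{L^1}$. Hence $E_h\in C^k$, and $\|E_h-\int h\|_{C^k}\le C\|\nabla h\|_{L^1}$. By Lemma~\ref{l:Winf}, the family is Lipschitz for $W_\infty$.

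\textbf{Step 3: The obstruction.}
Suppose that $f=(f_1,f_2)$ is a $C^{k-1,1}$ representation whose derivatives of orders $1,\dots,k$ are bounded by $L\ge1$. Fix $l$, and write $q=q_l$ and $N=16^l$. For each nonzero frequency $\eta$ of Step 1, put
\[
e_\eta(x)=e\big(\eta\cdot(f(x)+qx)\big),\qquad I_\eta=\int\partial_1^kf_1\;e_\eta\,dx .
\]
Below, $C_N$ depends only on $N$ and $k$, and $\Theta=2L/b+C_NL^{k+1}/q$.

Let $\eta$ be of type $1$. We have
\[
\partial_1^k\,e(\eta\cdot f)=2\pi i\,(\eta\cdot\partial_1^kf)\,e(\eta\cdot f)+\Psi,
\]
where $\Psi$ is $C_NL^{k+1}$-Lipschitz. Multiply by $e(q\eta\cdot x)$ and integrate. On the left we integrate by parts $k$ times, and in the term with $\Psi$ once. Dividing by $2\pi i\eta_1$ gives
\[
\Big|I_\eta+q^k(-2\pi i\eta_1)^{k-1}\int e_\eta\,dx\Big|\le\Theta .
\]
Since $f$ represents $\rho$ and the $q_l$ are distinct, $\E\int e_\eta\,dx=2^{-l-1}q^{-k}\widehat K_l(-\eta)$. Therefore
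\[
|\E I_\eta+2^{-l-1}\widehat P(-\eta)|\le\Theta .
\]

Let $\eta$ be of type $2$, and put $u=\partial_1^{k-1}f_1$. The form $du$ is bounded, periodic and closed, so $\int(\partial_1u\,\partial_2e_\eta-\partial_2u\,\partial_1e_\eta)\,dx=0$. Substitute $\partial_je_\eta=2\pi i(q\eta_j+\eta\cdot\partial_jf)e_\eta$ and divide by $2\pi iq\eta_2$. This gives $|I_\eta|\le\Theta$.

Now consider
\[
\int\partial_1^kf_1(x)\,R(f(x)+qx)\,dx=\int\partial_1^kf_1\,dx+\sum_{\eta\ne0}\widehat R(\eta)I_\eta .
\]
The expectation of the left side has modulus at most $L\iint R(m+qx)\rho(x,m)\le3L/2$. Combining this with the estimates for the two types and with \eqref{e:riesz}, we obtain
\[
2^{l-2}\le2^{-l-1}\int P_1R\le\tfrac52L+9^N\Theta .
\]
We choose $q_l\ge9^NC_N$. Then the right side is at most $6L^{k+1}$ for every $l$, a contradiction.
\end{proof}

By Theorem~\ref{th:A}, this family is boundedly $C^{k-1,\alpha}$-representable for all $\alpha<1$. By Theorem~\ref{th:D}, it also has a representation by smooth maps.

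\subsection{The hypotheses on the densities}

\begin{example}
Some regularity along $M$ is needed in Theorem~\ref{th:A} when $k\ge1$. On a torus, the densities $g_0(m-x)$ are represented by random translations, whatever $g_0$ is. If \eqref{e:test} holds, then testing with dyadic kernels, whose $W^{1,1}$ norms are $O(2^j)$, shows that $g_0\in C^{s-1}$.
\end{example}

\begin{example}
Neither bound in \eqref{e:profile} can be dropped. We use the familiar two-valued map (compare \cite{Lav23}). Let $X=\T$, $M=\T^n$ with $n\geq2$, and $\Gamma_x=\{(x/2,0),((x+1)/2,0)\}$. No continuous map satisfies $f(x)\in\Gamma_x$ for all $x$. Two equal small smooth bumps centred on $\Gamma_x$ therefore give a family that satisfies \eqref{e:test} and \eqref{e:W} but has no continuous representation.

Next, let $\mu_x$ be the average of $\Leb$ and the uniform measure on $\Gamma_x$. This family is Lipschitz for $W_\infty$. Suppose that $f$ is an $\alpha$-H\"older representation with $\alpha>1/n$, and put $D(x)=\dist(f(x),\Gamma_x)$. With probability at least $1/2$, the function $D$ vanishes somewhere but not everywhere, and then $\int_{\{D>0\}}D^{-1/\alpha}dx=\infty$. But this integral has finite expectation, since $1/\alpha<n$.
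\end{example}

\section{Further observations}

Theorem~\ref{th:D} applies to the usual scaling model of small noise, with almost no regularity assumption on the noise.

\begin{corollary}
Let $M$ be closed and $\varphi:M\to M$ smooth. Let $\nu_x$ be probability measures on $T_{\varphi(x)}M$ with a jointly lower semicontinuous density. Suppose that each set where this density is positive is connected and contains the origin. Then there is a random smooth field $V$ along $\varphi$ such that $V(x)$ has law $\nu_x$ for every $x$.

In particular, the kernels obtained by pushing $\nu_x$ forward under $v\mapsto\exp_{\varphi(x)}(\varepsilon v)$ are represented, for all $\varepsilon$ at once, by random maps that converge almost surely to $\varphi$ in $C^\infty$ as $\varepsilon\to0$.
\end{corollary}

\begin{proof}
Embed $M$ in $\R^N$, and multiply $\nu_x$ by the standard Gaussian measure on the normal space at $\varphi(x)$. The resulting density on $M\times\R^N$ is lower semicontinuous, the sets $U_x$ are connected, and the zero map is a section. Apply Theorem~\ref{th:D} and project onto the tangent spaces.
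\end{proof}

Three questions are not settled here. Theorem~\ref{th:C} shows that the criterion fails at integer orders, but does not say what replaces it. For $k\ge1$, Theorem~\ref{th:A} covers power decay at the boundary and not the faster decay allowed in Theorem~\ref{th:B}. Finally, Theorem~\ref{th:D} gives no moment bounds for the norms of the random maps.

\end{document}
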